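\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\mor}[1]{[\![ #1 ]\!]}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}

\title{Global solutions of the cubic wave equation with supercritical random data, for any eigenbasis of any compact three-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The defocusing cubic wave equation is considered on an arbitrary compact manifold of dimension $3$, with an initial datum randomized in an arbitrary orthonormal basis of eigenfunctions. It is shown to be almost surely globally well-posed in $H^s\times H^{s-1}$ for $s>9/19$, which is below the critical regularity $1/2$. No bound on the basis is assumed. The proof combines a Morawetz estimate with a gain of integrability for the potential energy, obtained by applying Serre's inequality to an average of the energy-momentum tensor.
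\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to remove the choice of a particular basis from the almost sure global theory of the cubic wave equation.

On a compact manifold of dimension $3$, this equation is ill-posed in $H^s\times H^{s-1}$ for $s<1/2$. In \cite{BT1}, N. Burq and N. Tzvetkov proved that local solutions still exist almost surely for $s\geq 1/4$, on any manifold, when the datum is randomized in any basis of eigenfunctions. They asked whether this result can be combined with conservation laws to give global solutions \cite[Remark 1.3]{BT1}.

Global solutions have since been built in special situations. Radial data in a ball are treated in \cite{BT2} with an invariant measure. The energy method of \cite{BT3} reaches $s=0$ on the torus, where the exponentials are bounded. A.-S. de Suzzoni \cite{dS} reached $s=0$ on $S^3$ by choosing a basis, due to N. Burq and G. Lebeau \cite{BL}, which is bounded in the spaces $L^p$. Bases of spherical harmonics bounded in $L^\infty$ have recently been constructed as well \cite{HWZZ}. On a general manifold, \cite{BL} obtains good $L^p$ bounds from a different randomization, which mixes many eigenfunctions.

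The energy method requires the free solution to be in $L^3_tL^6_x$ and almost in $L^1_tL^\infty_x$. For a general basis and $s<1/2$, both properties fail. For instance, the normalized zonal harmonic of degree $n$ on $S^3$ has an $L^6$ norm of order $n^{1/2}$, and randomizing a lacunary series of such functions does not improve its integrability. To our knowledge, no global result at a supercritical regularity was known for a general basis, even on $S^3$.

Let us set up the problem. Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $3$ without boundary, and let $m\geq 0$. The equation is
\begin{equation}\label{nlw}
(\partial_t^2-\Delta+m)u+u^3=0\;,\qquad (u,\partial_tu)_{|t=0}=(u_0,u_1)\;.
\end{equation}
The case $m=0$ is that of \cite{BT1}, and the case $m=1$, $M=S^3$ is that of \cite{dS}. Let $(e_j)_{j\geq0}$ be \emph{any} real orthonormal basis of $L^2(M)$ with $-\Delta e_j=\lambda_j^2e_j$. Let $a_j,b_j$ be independent real random variables such that, for some $c$ and all $\tau\in\R$,
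$$E(e^{\tau a_j}),\;E(e^{\tau b_j})\leq e^{c\tau^2}\;.$$
Given real numbers $\alpha_j,\beta_j$, the initial datum is
$$u_0=\sum_j\alpha_ja_je_j\;,\qquad u_1=\sum_j\beta_jb_je_j\;.$$
Call $z$ the solution of $(\partial_t^2-\Delta+m)z=0$ with this datum. Write $\jb\lambda=(1+\lambda^2)^{1/2}$ and $\HH^s=H^s\times H^{s-1}$. For a power of two $n$, let $\Pi_n$ be the orthogonal projection on the $e_j$ with $\jb{\lambda_j}<n$. Solutions of \eqref{nlw} are understood through Duhamel's formula.

\begin{theorem}\label{fst}
Let $9/19<s<1$ and suppose that
\begin{equation}\label{hs}
\sum_j\left(\jb{\lambda_j}^{2s}\alpha_j^2+\jb{\lambda_j}^{2s-2}\beta_j^2\right)<\infty\;.
\end{equation}
Then, almost surely, the problem \eqref{nlw} has a unique solution $u$ in $L^4_{\rm loc}(\R\times M)$. This solution belongs to $z+\mathcal C(\R,H^1(M))$, and it is the limit in $L^4_{\rm loc}$ of the smooth solutions with data $\Pi_n(u_0,u_1)$.

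Moreover, for every $\kappa>\max\left(1,\frac{1-s}{s-9/19}\right)$ there is an almost surely finite $C$ such that
$$\|(u-z,\partial_tu-\partial_tz)(t)\|_{\HH^1}\leq C(1+|t|)^\kappa\qquad\mbox{for all }t\in\R\;.$$
\end{theorem}

If the series \eqref{hs} diverges for $s=1/2$ and the variables are, say, standard Gaussian or Bernoulli, then the datum is almost surely not in $\HH^{1/2}$, see \cite{BT1}. So Theorem \ref{fst} answers the question of Burq and Tzvetkov positively, on every manifold and for every basis, in a range of supercritical regularities. It does not cover the whole range of their local theory. The case $1/4\leq s\leq 9/19$ remains open, and there is no reason to think that $9/19$ is optimal.

When the basis does have good bounds, the same proof needs them for only one exponent.

\begin{theorem}\label{snd}
Suppose that
$$\sum_j\left(\alpha_j^2+\jb{\lambda_j}^{-2}\beta_j^2\right)\|e_j\|_{L^{38}(M)}^2<\infty\;.$$
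Then, almost surely, the problem \eqref{nlw} has a unique solution in $L^4_{\rm loc}(\R\times M)$, and this solution belongs to $z+\mathcal C(\R,H^1(M))$.
\end{theorem}

A basis bounded in $L^{38}$ thus gives global solutions in $L^2\times H^{-1}$. This recovers the global existence statements of \cite{BT3} on the torus and of \cite{dS} on the sphere. The growth of $\|e_j\|_{L^p}$ as $p\to\infty$, on which both proofs rely at $s=0$, plays no role.

The idea of the proof is the following. With $v=u-z$, the main term in the derivative of the energy of $v$ is $\int zv^2\partial_tv$. The part of $z$ at frequency $N$ can be very large, but only on a set which does not move with time. A Morawetz estimate prevents the energy of $v$ from staying on such a set, up to a loss of $N^{1/2}$. This gives the result for $s>1/2$.

To pass the critical regularity, one has to show that the \emph{potential} energy cannot spend much time on any small set. This is the content of the estimate
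\begin{equation}\label{gain}
\|v\|_{L^{38/9}([0,1]\times M)}\leq C\,(1+\mbox{energy})^{1/4}\;,
\end{equation}
in which the energy has the same power as in the obvious $L^4$ bound. It comes from D. Serre's compensated integrability \cite{Se1}. That theory concerns positive tensors, and it does not apply to the energy-momentum tensor of the wave equation, as pointed out in \cite[Section 4.1]{Se2}. However, for the defocusing equation, the average of this tensor at the scale $(\mbox{energy})^{-1/4}$ is positive up to admissible errors. Below that scale, the Sobolev inequality takes over.

Two other ideas are borrowed. The joint bootstrap of the energy and of a Morawetz estimate for random data comes from B. Dodson, J. L\"uhrmann and D. Mendelson \cite{DLM}; see also B. Bringmann \cite{Br}. The low frequencies of $z$ are put in the finite energy part of the solution, as in \cite{Bo,BT3}.

\paragraph{Plan of the paper} Section 2 bounds the free solution by time-independent weights and recalls the local theory. Section 3 is deterministic and contains the Morawetz estimate and the proof of \eqref{gain}. In Section 4, these estimates are used to control the energy and to prove the two theorems. A weighted estimate for eigenfunctions is proved in the appendix.

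Throughout, $d$ is the geodesic distance, $B(y,R)$ is a geodesic ball, and $|\partial v|^2=(\partial_tv)^2+|\nabla v|^2$. The letters $N,K,n$ denote powers of two. The notation $A\lesssim B$ means $A\leq CB$, where $C$ may depend on $(M,g)$ and $m$.

\section{The initial datum and the linear flow}

This section describes what is kept of the randomness, namely a pointwise bound on each dyadic piece of $z$.

\subsection{Densities of eigenfunctions}

\begin{definition}
A \emph{density of frequency $N$} is a function $w=\sum_j\theta_je_j^2$ with $\theta_j\geq0$, $\sum_j\theta_j\leq1$, and $\theta_j=0$ whenever $\jb{\lambda_j}\geq2N$.

For a function $h$ on $I\times M$, where $I$ is an interval of length $1$, set
$$\mor h^2=\sup_{y\in M,\;R>0}\;\frac1R\int_I\int_{B(y,R)}h^2\;.$$
\end{definition}

Since $M$ is bounded, $\|h\|_{L^2(I\times M)}\lesssim\mor h$.

\begin{proposition}\label{dens}
Every density $w$ of frequency $N$ satisfies
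$$\|w\|_{L^1(M)}\leq1\;,\qquad\|w\|_{L^2(M)}\lesssim N^{1/2}\;,\qquad\int_I\int_Mwh^2\lesssim N\log(2N)\,\mor h^2\;.$$
\end{proposition}

\begin{proof}
By convexity, it is enough to consider $w=e_j^2$. The first bound is clear. The second one is Sogge's estimate $\|e_j\|_{L^4}\lesssim\jb{\lambda_j}^{1/4}$, see \cite{So}. The third one is Lemma \ref{trace} of the appendix, applied to $f=\int_Ih^2dt$.
\end{proof}

\subsection{Pointwise bound on the free solution}

For $N\geq2$, set $z_N=(\Pi_{2N}-\Pi_N)z$. With $\omega_j=(\lambda_j^2+m)^{1/2}$,
$$z_N(t)=\sum_{N\leq\jb{\lambda_j}<2N}\left(\alpha_ja_j\cos(\omega_jt)+\beta_jb_j\frac{\sin(\omega_jt)}{\omega_j}\right)e_j\;.$$
The variables satisfy the Khintchine inequality \cite[Lemma 3.1]{BT1}: for $2\leq p<\infty$ and real $x_j,y_j$,
\begin{equation}\label{khin}
\Big(E\Big|\sum_jx_ja_j+y_jb_j\Big|^p\Big)^{1/p}\leq C_p\Big(\sum_jx_j^2+y_j^2\Big)^{1/2}\;.
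\end{equation}

\begin{proposition}\label{proba}
Assume \eqref{hs}. There are deterministic densities $w_N$ of frequency $N$ with the following property. For every $\varepsilon>0$, there is an almost surely finite $C_\varepsilon$ such that, for all $N\geq2$ and all $(t,x)$,
$$|z_N(t,x)|\leq C_\varepsilon\,\jb t^\varepsilon N^{\varepsilon-s}\,w_N(x)^{1/2}\;.$$
\end{proposition}

\begin{proof}
Let $c_j$ be the general term of \eqref{hs}. In this proof the constants may depend on $\sum c_j$. Set
$$w_N=\Big({\rm vol}(M)+\sum_jc_j\Big)^{-1}\Big(1+\sum_{N\leq\jb{\lambda_j}<2N}c_je_j^2\Big)\;.$$
The constant $1$ is ${\rm vol}(M)$ times the square of the first eigenfunction, so $w_N$ is a density of frequency $N$. Let $Y_N=N^sw_N^{-1/2}z_N$.

For the indices involved in $z_N$, one has $\omega_j\gtrsim N$, and $\omega_j|e_j|+|\nabla e_j|\lesssim N^3$ by Sobolev embedding. Besides, $w_N\gtrsim1$ and $|\nabla w_N^{1/2}|\lesssim N^3$. Hence \eqref{khin} gives, uniformly in $(t,x)$,
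$$E|Y_N|^p\leq C_p\;,\qquad E|\partial Y_N|^p\leq C_pN^{3p}\;.$$
Let $r$ be a positive integer and apply the embedding $W^{1,5}\subset L^\infty$ on $[k,k+1]\times M$ to $Y_N^r$. It follows that
$$E\sup_{[k,k+1]\times M}|Y_N|^{5r}\leq C_rN^{15}\;.$$
If $5r\varepsilon>16$, the sum over $N$ and $k\in\mathbb Z$ of $(N\jb k)^{-5r\varepsilon}\sup_{[k,k+1]\times M}|Y_N|^{5r}$ has a finite mean value. It is therefore almost surely finite.
\end{proof}

\subsection{Local theory}

For smooth data, \eqref{nlw} classically has a global smooth solution. To pass to the limit, only the following Strichartz estimate is needed. If $J=[t_0,t_1]$ has length at most $1$ and $(\partial_t^2-\Delta+m)\psi=F$, then
\begin{equation}\label{str}
\|\psi\|_{L^4(J\times M)}+\sup_J\|(\psi,\partial_t\psi)\|_{\HH^{1/2}}\lesssim\|(\psi,\partial_t\psi)(t_0)\|_{\HH^{1/2}}+\|F\|_{L^{4/3}(J\times M)}\;.
\end{equation}
For $m=0$ this is due to L. Kapitanskii, see \cite[Section 2]{BT1}. The term $m\psi$ is absorbed on short intervals.

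\begin{lemma}\label{local}
Let $T>0$. The problem \eqref{nlw} has at most one solution in $L^4([0,T]\times M)$.

Suppose that $\zeta_n\to\zeta$ in $L^4([0,T]\times M)$. Let $v_n$ be solutions of
$$(\partial_t^2-\Delta+m)v_n+(\zeta_n+v_n)^3=0$$
which have the same smooth datum and are bounded in $L^\infty([0,T],L^4)$. Then $v_n$ converges in $L^4([0,T]\times M)$, and $(v_n,\partial_tv_n)$ converges in $\mathcal C([0,T],\HH^{1/2})$. The limit solves the equation with $\zeta$ in place of $\zeta_n$.
\end{lemma}

\begin{proof}
On any $J\times M$,
$$\|u^3-\tilde u^3\|_{L^{4/3}}\lesssim(\|u\|_{L^4}^2+\|\tilde u\|_{L^4}^2)\|u-\tilde u\|_{L^4}\;.$$
With \eqref{str} on short intervals, this gives uniqueness.

For the second statement, divide $[0,T]$ into finitely many intervals on which the $L^4$ norm of $\zeta_n+v_n$ is small, uniformly in $n$. On each of them, the left-hand side of \eqref{str} for $v_n-v_{n'}$ is bounded by a constant times the sum of its $\HH^{1/2}$ norm at the left endpoint and of $\|\zeta_n-\zeta_{n'}\|_{L^4}$. By induction on the intervals, the sequence is Cauchy.
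\end{proof}

\section{Estimates for the perturbed equation}

In this section, $I=[0,1]$ and $v$ is a smooth real function on $I\times M$ such that
$$\partial_t^2v-\Delta v+v^3=-G\;.$$
Set $e=|\partial v|^2+v^4$. It is assumed that, for some number $H\geq1$,
\begin{equation}\label{hyp}
\sup_{t\in I}\int_Me\leq H\;,\qquad\sup_{y\in M}\int_I\int_M|G|\left(|\partial v|+H^{1/4}|v|+\frac{|v|}{d(\cdot,y)}\right)\leq H\;.
\end{equation}
In particular $\int_Mv^2\lesssim H^{1/2}$. The constants do not depend on $H$. Hardy's inequality will be used in the form $\|f/d(\cdot,y)\|_{L^2}\lesssim\|f\|_{H^1}$, which holds uniformly in $y$.

\subsection{Local energy}

The first estimate is of Morawetz type. The multiplier is the one of \cite{St}.

\begin{proposition}\label{morawetz}
Under \eqref{hyp}, for all $y\in M$,
$$\mor{|\partial v|}+\mor{H^{1/4}v}+\mor{v/d(\cdot,y)}\lesssim H^{1/2}\;.$$
\end{proposition}

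\begin{proof}
Let us show that, for all $y$ and all $R>0$,
\begin{equation}\label{led}
\frac1R\int_I\int_{B(y,R)}\left(e+\frac{v^2}{R^2}\right)\lesssim H\;.
\end{equation}
Fix $r_0\leq1$ smaller than the injectivity radius. For $R\geq r_0/2$ there is nothing to prove, so assume $R<r_0/2$.

Let $X$ be a vector field and $\varphi$ a function on $M$. Multiplying the equation by $Xv+\varphi v$ and integrating by parts gives
\begin{multline}\label{ident}
\int_I\int_M\Big[\jb{\nabla_{\nabla v}X,\nabla v}+\Big(\frac{\dv X}2-\varphi\Big)\big((\partial_tv)^2-|\nabla v|^2\big)+\Big(\varphi-\frac{\dv X}4\Big)v^4-\frac{\Delta\varphi}2v^2\Big]\\
=-\Big[\int_M\partial_tv\,(Xv+\varphi v)\Big]_0^1-\int_I\int_MG\,(Xv+\varphi v)\;.
\end{multline}
Write $r=d(\cdot,y)$ and $f(r)=r/(r+R)$. Let $\eta$ be a fixed cutoff, equal to $1$ for $r\leq r_0/2$ and to $0$ for $r\geq r_0$. Take
$$X=\eta(r)f(r)\nabla r\;,\qquad\varphi=\frac{\eta(r)}{r+R}\;.$$
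Both are Lipschitz and $\Delta\varphi$ is integrable, so \eqref{ident} applies. As $|X|\leq1$ and $|\varphi|\leq1/r$, its right-hand side is $O(H)$ by \eqref{hyp} and Hardy's inequality. The region $r\geq r_0/2$ contributes $O(H)$ to the left-hand side.

For $r\leq r_0/2$, the Hessian of $r$ is $r^{-1}(g-dr\otimes dr)+O(r)$. Up to an error $O(e+v^2/r)$, whose integral is $O(H)$, the integrand is therefore
$$\frac{f'}2\big((\partial_tv)^2+(\partial_rv)^2\big)+\Big(\frac fr-\frac{f'}2\Big)\big(|\nabla v|^2-(\partial_rv)^2\big)+\Big(\frac f{2r}-\frac{f'}4\Big)v^4+\frac{R\,v^2}{r(r+R)^3}\;.$$
Since $f/r\geq f'=R/(r+R)^2$, this expression is nonnegative, and it is at least $\frac1{16R}(e+v^2/R^2)$ for $r\leq R$. This proves \eqref{led}.

The first bound of the proposition follows. So does the second one, because $H^{1/2}v^2\leq H+v^4$. For the third one and $R\leq1$, apply Hardy's inequality to $v$ times a cutoff to get, for all $y,y'$,
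$$\int_{B(y',R)}\frac{v^2}{d(\cdot,y)^2}\lesssim\int_{B(y',2R)}\Big(|\nabla v|^2+\frac{v^2}{R^2}\Big)\;,$$
and use \eqref{led}. For $R\geq1$, no cutoff is needed.
\end{proof}

\subsection{Averages of the potential energy}

The divergence of a matrix field is taken row by row. The following inequality is \cite[Theorem 2.3]{Se1}, applied on balls whose radius tends to infinity.

\begin{theorem}[Serre]\label{serre}
Let $A$ be a smooth field of symmetric positive semi-definite $4\times4$ matrices on $\R^4$, which decays exponentially together with its first derivatives. Then
$$\int_{\R^4}(\det A)^{1/3}\leq C\Big(\int_{\R^4}|\Div A|\Big)^{4/3}\;.$$
\end{theorem}

Positivity will come from a lemma of linear algebra.

\begin{lemma}\label{algebra}
Let $\gamma$ be a symmetric $4\times4$ matrix of signature $(-,+,+,+)$, let $\Gamma$ be symmetric positive semi-definite, and let $\ell\geq0$. If $-{\rm tr}(\gamma^{-1}\Gamma)\geq2\ell$, then $\Gamma+\ell\gamma$ is positive semi-definite and
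$$\det(\Gamma+\ell\gamma)\geq\ell^4|\det\gamma|\;.$$
\end{lemma}

\begin{proof}
The statement is invariant under congruence, so take $\gamma={\rm diag}(-1,1,1,1)$. Adding a small multiple of ${\rm diag}(3,1,1,1)$ to $\Gamma$ does not change ${\rm tr}(\gamma^{-1}\Gamma)$, so $\Gamma$ may be assumed definite. A congruence preserving $\gamma$ then makes it diagonal, with positive entries $\Gamma_0,\dots,\Gamma_3$. The hypothesis reads $\Gamma_0-\Gamma_1-\Gamma_2-\Gamma_3\geq2\ell$. Hence the entries $\Gamma_0-\ell$ and $\Gamma_i+\ell$ of $\Gamma+\ell\gamma$ are all at least $\ell$.
\end{proof}

Fix a chart of $M$ and a smooth function $0\leq\chi\leq1$ with compact support $S$ in this chart. Extend the metric from a neighbourhood of $S$ to a smooth metric on $\R^3$ which is Euclidean outside a compact set. Set
$$\rho=H^{-1/4}\;,\qquad k(Z)=\rho^{-4}e^{-\jb{Z/\rho}}\;,\qquad\tilde k(Z)=\rho^{-4}e^{-\jb{Z/\rho}/2}\;,\qquad Z=(t,x)\in\R^4\;.$$
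These kernels satisfy
\begin{equation}\label{kernel}
\rho|\nabla k|+\rho^2|\nabla^2k|\lesssim k\;,\qquad(1+|Z|/\rho)\,k\lesssim\tilde k\;,\qquad\|\nabla\tilde k\|_{L^1}\lesssim\rho^{-1}\;.
\end{equation}
For a function $f$ on $I\times M$, define its average on $\R^4$ by
$$\overline f=k*\big(1_I(t)\,\chi(x)\,f\big)\;.$$

\begin{proposition}\label{average}
Under \eqref{hyp}, $\;\big\|\overline{v^4}\big\|_{L^{4/3}(\R^4)}\lesssim H$.
\end{proposition}

\begin{proof}
\emph{The tensor.} Let $\gamma(x)={\rm diag}(-1,g^{-1}(x))$ be the inverse of the Lorentzian metric, and let $Dv=\gamma\,dv$ be the corresponding gradient of $v$. The energy-momentum tensor is
$$\Theta=Dv\otimes Dv+L\gamma\;,\qquad L=\frac12\big((\partial_tv)^2-|\nabla v|^2\big)-\frac14v^4\;.$$
Its covariant divergence is $G\,Dv$, and $|\Theta|\lesssim e$. In coordinates, $|\Div\Theta|\lesssim|G||\partial v|+e$. By \eqref{hyp}, $\Div(1_I\chi\Theta)$ is a measure of mass $O(H)$, the boundary terms at $t=0$ and $t=1$ included. Therefore
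\begin{equation}\label{divT}
\|\Div\overline\Theta\|_{L^1}\lesssim H\;.
\end{equation}

\emph{The errors.} Consider the positive measure on $\R^4$
$$\mu=1_S(x)\Big[1_I(t)\big(\rho e+\rho^{-1}v^2+|G||v|\big)+\big(\delta_0(t)+\delta_1(t)\big)\big(|v||\partial_tv|+\rho^{-1}v^2\big)\Big]\;.$$
By \eqref{hyp}, each of its five terms has mass $O(H^{3/4})=O(\rho H)$. Set
$$b=H\,\overline1+\tilde k*\mu\;.$$
The function $1_I\chi$ has bounded variation, so by \eqref{kernel}
\begin{equation}\label{divb}
\|\nabla b\|_{L^1}\lesssim H\;.
\end{equation}

\emph{Positivity.} Write $\Gamma=\overline{Dv\otimes Dv}$, $\ell=\overline L$ and $p=\overline{v^4}$. The matrix $\Gamma$ is positive semi-definite. The coefficients of $\gamma$ and $\gamma^{-1}$ are Lipschitz. By \eqref{kernel}, taking them out of an average of a quantity of size $O(e)$ costs $O(\tilde k*(1_I1_S\,\rho e))=O(b)$. At each point $(t,x)\in\R^4$, this gives
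\begin{align}
\overline\Theta&=\Gamma+\ell\,\gamma(x)+O(b)\;,\label{one}\\
-{\rm tr}\big(\gamma(x)^{-1}\Gamma\big)&=\overline{(\partial_tv)^2-|\nabla v|^2}+O(b)=2\ell+\frac p2+O(b)\;.\label{two}
\end{align}
The equation is now used a second time. It implies
$$L=\frac14v^4+\frac14(\partial_t^2-\Delta)(v^2)+\frac12Gv\;.$$
The average of $Gv$ is $O(b)$. In the average of $(\partial_t^2-\Delta)(v^2)$, integrate by parts twice and use \eqref{kernel}. The terms in which both derivatives fall on $k$ are $O(\rho^{-2}\overline{v^2})$. The other interior terms are $O(k*(1_I1_S\,\rho^{-1}v^2))$, and the boundary terms in time involve $|v||\partial_tv|+\rho^{-1}v^2$, so all of these are $O(b)$. Finally, since $\rho^{-4}=H$, the Cauchy--Schwarz inequality gives
$$\rho^{-2}\,\overline{v^2}\leq\big(p\,H\,\overline1\big)^{1/2}\leq(pb)^{1/2}\;.$$
Hence
\begin{equation}\label{three}
\ell=\frac p4+O\big((pb)^{1/2}+b\big)\;.
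\end{equation}

Choose a constant $C_0$ so large that, wherever $p\geq C_0b$, the relations \eqref{two} and \eqref{three} give
$$\ell\geq p/8\qquad\mbox{and}\qquad-{\rm tr}(\gamma^{-1}\Gamma)\geq2\ell\;.$$
Set $A=\overline\Theta+C_1b\,{\rm Id}$, where $C_1$ is large in terms of $C_0$.

Where $p\geq C_0b$, \eqref{one} gives $A\geq\Gamma+\ell\gamma$. By Lemma \ref{algebra}, $A\geq0$ and $\det A\gtrsim p^4$. Where $p<C_0b$, \eqref{three} gives $|\ell|\lesssim b$. Then $A\geq b\,{\rm Id}$ by \eqref{one}, and again $\det A\gtrsim p^4$.

The field $A$ is smooth and decays exponentially with its derivatives. By \eqref{divT} and \eqref{divb}, $\|\Div A\|_{L^1}\lesssim H$. Theorem \ref{serre} now gives $\int p^{4/3}\lesssim H^{4/3}$.
\end{proof}

\subsection{Gain of integrability}

It remains to remove the average. The point is that a typical ball of radius $\rho$ carries an energy $H\rho^3=\rho^{-1}$, which is of order $1$ after rescaling.

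\begin{proposition}\label{integ}
Under \eqref{hyp}, $\;\|v\|_{L^{38/9}(I\times M)}\lesssim H^{1/4}$.
\end{proposition}

\begin{proof}
Fix finitely many charts and cutoffs $\chi$ such that the interiors of the sets $\{\chi=1\}$ cover $M$. Cover $M$ by balls $B$ of radius $c\rho$ whose doubles $2B$ have bounded overlap. The constant $c$ is fixed so small that each $2B$ lies in one of the sets $\{\chi=1\}$ and has a radius smaller than the injectivity radius. Divide $I$ into intervals $J$ of length between $\rho/2$ and $\rho$. There are $O(\rho^{-4})=O(H)$ cells $Q=J\times B$. Set
$$P_Q=\iint_Qv^4\;,\qquad\Lambda_Q=1+\rho\,\sup_{t\in J}\int_Be\;.$$

In the chart containing $B$, one has $\overline{v^4}\gtrsim\rho^{-4}P_Q$ on $Q$. Proposition \ref{average} gives $\sum_Q\rho^4(\rho^{-4}P_Q)^{4/3}\lesssim H^{4/3}$, that is,
\begin{equation}\label{sumP}
\sum_QP_Q^{4/3}\lesssim H\;.
\end{equation}

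Next, the energy density satisfies
$$\partial_t\Big(\frac12|\partial v|^2+\frac14v^4\Big)=\dv(\partial_tv\,\nabla v)-G\,\partial_tv\;.$$
Integrate this identity between two times of $J$, against a cutoff equal to $1$ on $B$, supported in $2B$, with gradient $O(\rho^{-1})$. Averaging over one of the two times gives
$$\sup_{t\in J}\int_Be\lesssim\int_J\int_{2B}\big(\rho^{-1}e+|G||\partial_tv|\big)\;.$$
After summation, by \eqref{hyp},
\begin{equation}\label{sumL}
\sum_Q\Lambda_Q\lesssim H\;.
\end{equation}

For $t\in J$, the Sobolev inequality on $B$ and the bound $\rho^{-2}v^2\leq v^4+\rho^{-4}$ give
$$\|v(t)\|_{L^6(B)}^2\lesssim\int_B\big(|\nabla v|^2+\rho^{-2}v^2\big)\lesssim\rho^{-1}\Lambda_Q\;.$$
Thus $\iint_Qv^6\lesssim\rho^{-2}\Lambda_Q^3=H^{1/2}\Lambda_Q^3$. As $\frac{38}9=4\cdot\frac89+6\cdot\frac19$, H\"older's inequality, used in each cell and then in the sum, yields
$$\int_I\int_M|v|^{38/9}\lesssim H^{1/18}\sum_QP_Q^{8/9}\Lambda_Q^{1/3}\leq H^{1/18}\Big(\sum_QP_Q^{4/3}\Big)^{2/3}\Big(\sum_Q\Lambda_Q\Big)^{1/3}\;.$$
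By \eqref{sumP} and \eqref{sumL}, this is $O(H^{19/18})$, and $\frac{19}{18}\cdot\frac9{38}=\frac14$.
\end{proof}

\section{Almost sure existence of global solutions}

In this section, the high frequencies of $z$ are treated as a small perturbation on each time interval of length $1$. A number $\sigma>9/19$ is fixed, and the constants may depend on it. Only positive times are considered, since the equation is reversible.

\subsection{Growth of the energy}

\begin{definition}\label{small}
Let $I$ be an interval of length $1$ and let $0<\delta\leq1$. A function $\zeta$ is \emph{$\delta$-small on $I$} if one of the following properties holds.
\begin{itemize}
\item[(a)] There are densities $w_N$ of frequency $N$ such that $|\zeta|\leq\delta\sum_NN^{-\sigma}w_N^{1/2}$ on $I\times M$.
\item[(b)] $\|\zeta\|_{L^{38}(I\times M)}\leq\delta$.
\end{itemize}
\end{definition}

\begin{lemma}\label{force}
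Let $\zeta$ be $\delta$-small on $I$. For all intervals $J\subset I$ and all functions $v$ and $h\geq0$,
$$\int_J\int_M\big(|\zeta|^3+|\zeta|v^2\big)h\lesssim\delta\left(|J|^{1/4}+\|v\|_{L^{38/9}(J\times M)}^2\right)\mor h\;.$$
\end{lemma}

\begin{proof}
All space-time norms are taken on $J\times M$. In case (b), this is H\"older's inequality, since $\frac1{38}+\frac9{19}+\frac12=1$ and $\|\zeta^3\|_{L^2}\lesssim|J|^{8/19}\delta^3$.

In case (a), Proposition \ref{dens} gives
$$\|w_N^{1/2}h\|_{L^1}\lesssim\mor h\;,\qquad\|w_N^{1/2}h\|_{L^2}\lesssim(N\log2N)^{1/2}\mor h\;.$$
As $\frac{10}{19}=\frac1{19}+\frac{18}{19}\cdot\frac12$, interpolation gives $\|w_N^{1/2}h\|_{L^{19/10}}\lesssim(N\log2N)^{9/19}\mor h$. Hence
$$\int_J\int_M|\zeta|v^2h\lesssim\delta\sum_NN^{-\sigma}(N\log2N)^{9/19}\,\|v^2\|_{L^{19/9}}\,\mor h\;,$$
and the series converges because $\sigma>9/19$.

For the other term, $\sigma>2/5$, so H\"older's inequality in $N$ gives $|\zeta|^3\lesssim\delta^3\sum_NN^{-6/5}w_N^{3/2}$. By Proposition \ref{dens} again,
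$$\int_J\int_Mw_N^{3/2}h\leq|J|^{1/2}\|w_N\|_{L^2(M)}\|w_N^{1/2}h\|_{L^2}\lesssim|J|^{1/2}N(\log2N)^{1/2}\mor h\;.$$
The resulting series converges too.
\end{proof}

Define
$$\E(v)(t)=1+\int_M\Big(\frac12|\partial v|^2+\frac m2v^2+\frac14v^4\Big)\;.$$
This quantity controls $\|(v,\partial_tv)(t)\|_{\HH^1}^2$, also when $m=0$.

\begin{proposition}\label{energy}
There are $\delta_0\in(0,1]$ and $C$ with the following property. Let $\zeta$ be smooth and $\delta$-small on $I=[t_0,t_0+1]$, with $\delta\leq\delta_0$. Let $v$ be a smooth solution of
$$(\partial_t^2-\Delta+m)v+(\zeta+v)^3=0$$
on $I\times M$. Then
$$\sup_I\E(v)\leq(1+C\delta)\,\E(v)(t_0)\;.$$
\end{proposition}

\begin{proof}
Take $t_0=0$. Let $F=(\zeta+v)^3-v^3$, so that $|F|\lesssim|\zeta|^3+|\zeta|v^2$. For $H\geq1$, set
$$\Phi(H)=\sup_{y\in M}\int_I\int_M|F|\left(|\partial v|+H^{1/4}|v|+\frac{|v|}{d(\cdot,y)}\right)\;.$$
This is a finite affine function of $H^{1/4}$. So there is a smallest number $H$ such that $H\geq\sup_I\E(v)$ and $\Phi(H)\leq H$.

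The function $v$ solves the equation of Section 3 with $G=F+mv$. The contribution of $mv$ to the second quantity in \eqref{hyp} is $O(H)$, by Hardy's inequality and the bound $\int_Mv^2\lesssim H^{1/2}$. Hence \eqref{hyp} holds with a fixed multiple of $H$ in place of $H$. Propositions \ref{morawetz} and \ref{integ} give, for all $y$,
$$\Big[\!\Big[\,|\partial v|+H^{1/4}|v|+\frac{|v|}{d(\cdot,y)}\,\Big]\!\Big]\lesssim H^{1/2}\;,\qquad\|v\|_{L^{38/9}(I\times M)}^2\lesssim H^{1/2}\;.$$
By Lemma \ref{force}, $\Phi(H)\leq C_2\delta H$ for some constant $C_2\geq1$.

Take $\delta_0=1/(2C_2)$. Then $\Phi(H)<H$, so the minimality of $H$ forces $H=\sup_I\E(v)$. Finally, $\frac d{dt}\E(v)=-\int_MF\,\partial_tv$, and therefore
$$H\leq\E(v)(0)+\Phi(H)\leq\E(v)(0)+C_2\delta H\;.$$
The last term is absorbed by the left-hand side.
\end{proof}

The next statement is deterministic and is common to both theorems.

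\begin{proposition}\label{global}
Let $T\geq1$ be an integer, and let $z$ be the free solution with a datum $(u_0,u_1)\in\HH^0$. Suppose that $\Pi_nz\to z$ in $L^4([0,T]\times M)$. Suppose also that, for some $K$ and all $n\geq K$, the function $(\Pi_n-\Pi_K)z$ is $(\delta_0/T)$-small on each of the intervals $[0,1],\dots,[T-1,T]$.

Then \eqref{nlw} has a unique solution $u$ in $L^4([0,T]\times M)$. It is the limit in this space of the solutions with data $\Pi_n(u_0,u_1)$. The function $v=u-(1-\Pi_K)z$ satisfies $(v,\partial_tv)\in\mathcal C([0,T],\HH^1)$ and
\begin{equation}\label{bound}
\sup_{[0,T]}\E(v)\lesssim\E(\Pi_Kz)(0)\;.
\end{equation}
\end{proposition}

\begin{proof}
Let $u^{(n)}$ be the smooth global solution with datum $\Pi_n(u_0,u_1)$. Set $\zeta_n=(\Pi_n-\Pi_K)z$ and $v_n=u^{(n)}-\zeta_n$. Then $v_n$ solves the equation of Proposition \ref{energy} with the datum $\Pi_K(u_0,u_1)$. Applying that proposition $T$ times gives
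$$\sup_{[0,T]}\E(v_n)\leq(1+C\delta_0/T)^T\,\E(\Pi_Kz)(0)\leq e^{C\delta_0}\,\E(\Pi_Kz)(0)\;.$$
Lemma \ref{local} now gives existence, uniqueness and convergence. For each $t$, the pair $(v_n,\partial_tv_n)(t)$ converges weakly in $\HH^1$, and \eqref{bound} follows.

It remains to prove continuity in $\HH^1$. Let $U(t)$ be the flow of $\partial_t^2+1-\Delta$, which is unitary on $\HH^1$, and let $V_n(t)=U(-t)(v_n,\partial_tv_n)(t)$. Let $J=[t_1,t_2]$ be contained in one of the unit intervals $I$ of the statement. Since
$$(\partial_t^2+1-\Delta)v_n=(1-m)v_n-(\zeta_n+v_n)^3\;,$$
duality gives
$$\|V_n(t_2)-V_n(t_1)\|_{\HH^1}\lesssim\sup_\phi\int_J\int_M\big(|v_n|+|v_n|^3+|\zeta_n|^3\big)|\partial_t\phi|\;.$$
The supremum is over the smooth solutions of $(\partial_t^2+1-\Delta)\phi=0$ of norm $1$ in $\HH^1$. Such a function satisfies \eqref{hyp} on $I$, with $G=\phi-\phi^3$ and $H$ a constant. Thus $\mor{\partial_t\phi}\lesssim1$ by Proposition \ref{morawetz}.

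By Lemma \ref{force}, the term $|\zeta_n|^3$ contributes $O(|J|^{1/4})$. The two other terms contribute $O(|J|)$, with a constant independent of $n$, because $v_n$ is bounded in $L^\infty([0,T],L^6)$. These bounds pass to the weak limit. So $U(-t)(v,\partial_tv)(t)$ is H\"older continuous in $\HH^1$, which ends the proof.
\end{proof}

\subsection{Global solutions: arbitrary bases}

\begin{proof}[Proof of Theorem \ref{fst}]
Let $\varepsilon>0$ be such that $\nu=s-\frac9{19}-2\varepsilon$ is positive, and take $\sigma=\frac9{19}+\varepsilon$. Work on the event of probability $1$ on which $(u_0,u_1)\in\HH^s$ and the conclusion of Proposition \ref{proba} holds. The constants below are random, but they do not depend on $T$, $K$ or $n$.

By Proposition \ref{dens}, $\|w_N^{1/2}\|_{L^4}\lesssim N^{1/4}$. Since $s-\varepsilon>1/4$, the series $\sum_Nz_N$ converges in $L^4(M)$, locally uniformly in time. In particular, $\Pi_nz\to z$ in $L^4_{\rm loc}$ and $\sup_K\|\Pi_Ku_0\|_{L^4}<\infty$.

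Let $T\geq1$ be an integer. For $n\geq K\geq2$ and $0\leq t\leq T$,
$$|(\Pi_n-\Pi_K)z|\leq CT^\varepsilon\sum_{N\geq K}N^{\varepsilon-s}w_N^{1/2}\leq CT^\varepsilon K^{-\nu}\sum_NN^{-\sigma}w_N^{1/2}\;.$$
Take for $K\geq2$ the smallest power of two such that $CT^\varepsilon K^{-\nu}\leq\delta_0/T$. Then $K\leq C'T^{(1+\varepsilon)/\nu}$, and Proposition \ref{global} applies, with case (a) of Definition \ref{small}. By uniqueness, the solutions obtained for different values of $T$ coincide where they are both defined. This gives the global solution. As $u-z=v-\Pi_Kz$ and $\Pi_Kz$ is smooth, $u-z$ is continuous with values in $H^1$.

For the growth, note that $\E(\Pi_Kz)(0)\leq CK^{2-2s}$. Besides, on $[0,T]$,
$$\|(\Pi_Kz,\partial_t\Pi_Kz)\|_{\HH^1}\leq C(K^{1-s}+T)\;,$$
where the term $T$ accounts for the constant eigenfunction when $m=0$. With \eqref{bound},
$$\sup_{[0,T]}\|(u-z,\partial_tu-\partial_tz)\|_{\HH^1}\leq C\left(T^{(1-s)(1+\varepsilon)/\nu}+T\right)\;.$$
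When $\varepsilon$ tends to $0$ along a sequence, the first exponent tends to $\frac{1-s}{s-9/19}$.
\end{proof}

\begin{remark}
The number $9/19$ is $2/p$, where $p=38/9$ is the exponent of Proposition \ref{integ}. With the obvious exponent $p=4$, the argument stops exactly at the critical regularity. Any improvement of $p$ in the range $p\leq6$ would lower the threshold of Theorem \ref{fst} to $2/p$.
\end{remark}

\subsection{Global solutions: bases with one $L^p$ bound}

\begin{proof}[Proof of Theorem \ref{snd}]
The hypothesis implies that $(u_0,u_1)\in\HH^0$ almost surely. Let $T\geq1$ be an integer. By \eqref{khin} and Minkowski's inequality, for $n\geq K$,
$$\Big(E\|(\Pi_n-\Pi_K)z\|_{L^{38}([0,T]\times M)}^{38}\Big)^{1/19}\leq C_T\sum_{\jb{\lambda_j}\geq K}\big(\alpha_j^2+\jb{\lambda_j}^{-2}\beta_j^2\big)\|e_j\|_{L^{38}}^2\;.$$
So $\Pi_nz$ converges in mean to $z$ in $L^{38}([0,T]\times M)$. It is a sum of independent centred variables with values in this Banach space, hence it also converges almost surely.

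Almost surely, for every $T$, there is therefore a $K$ such that
$$\|(\Pi_n-\Pi_K)z\|_{L^{38}([0,T]\times M)}\leq\delta_0/T\qquad\mbox{for all }n\geq K\;.$$
Proposition \ref{global} applies, with case (b) of Definition \ref{small}, and the solutions obtained for different values of $T$ agree by uniqueness.
\end{proof}

\appendix

\section{Appendix: A weighted estimate for eigenfunctions}

The estimate below follows from a standard $TT^*$ argument. The proof is included for completeness.

\begin{lemma}\label{trace}
Let $f\geq0$ be a function on $M$ such that $\int_{B(y,R)}f\leq R$ for all $y$ and $R$. Then, for all $j$,
$$\int_Me_j^2f\lesssim\jb{\lambda_j}\log(2\jb{\lambda_j})\;.$$
\end{lemma}

\begin{proof}
By monotone convergence, $f$ may be assumed bounded. Write $\lambda=\lambda_j$ and $P=\sqrt{-\Delta}$. Hadamard's construction in dimension $3$ (see \cite{Fr}) shows that, for some $r_1>0$ and for $0<t<r_1$, the kernel of $\sin(tP)/P$ is
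$$A_0(x,y)\,\frac{\delta(t-d(x,y))}{d(x,y)}+A_1(t,x,y)\,1_{t>d(x,y)}\;,$$
where $A_0$ and $A_1$ are bounded.

Take an even function $\psi\in\mathcal C_c^\infty((-r_1,r_1))$ with $\hat\psi\geq0$ and $\hat\psi(0)=1$. Set $q(t)=\psi(t)\cos(\lambda t)$ and
$$\mathcal K=\frac12\big(\hat\psi(P-\lambda)+\hat\psi(P+\lambda)\big)=\int_\R q(t)\cos(tP)\,dt=-2\int_0^\infty q'(t)\frac{\sin(tP)}P\,dt\;.$$
The first expression shows that $\jb{\mathcal K\phi,\phi}\geq\frac12\jb{\phi,e_j}^2$ for all real $\phi\in L^2$. Since $q$ is even, $|q'(t)|\lesssim\min(\jb\lambda,\jb\lambda^2t)$ for $t>0$. The last expression then shows that the kernel of $\mathcal K$ satisfies
$$|\mathcal K(x,y)|\lesssim\frac{\jb\lambda^2}{1+\jb\lambda\,d(x,y)}\;.$$
Split $M$ into the ball $B(x,\jb\lambda^{-1})$ and $O(\log(2\jb\lambda))$ dyadic annuli. By the hypothesis on $f$, each piece contributes $O(\jb\lambda)$ to $\int|\mathcal K(x,y)|f(y)\,dy$.

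Finally, let $\phi$ be real with $\|\phi\|_{L^2}=1$. By the symmetry of $\mathcal K$,
$$\jb{\sqrt f\phi,e_j}^2\leq2\jb{\mathcal K\sqrt f\phi,\sqrt f\phi}\leq2\iint|\mathcal K(x,y)|\,f(y)\,\phi(x)^2\,dy\,dx\lesssim\jb\lambda\log(2\jb\lambda)\;.$$
The supremum of the left-hand side over $\phi$ is $\int_Me_j^2f$.
\end{proof}

\end{document}
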